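\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\def\bP{\mathbb{P}}
\def\cO{\mathcal{O}}
\def\cV{\mathcal{V}}
\def\cF{\mathcal{F}}
\def\wt{\widetilde}
\def\Cliff{\mathrm{Cliff}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remarks}
\begin{document}
\title{A generic Torelli theorem for singular curves on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
Let $S$ be a K3 surface with $\mathrm{Pic}(S)=\mathbb{Z}[H]$, and let $C$ be the normalization of a very general member of any component of the variety of integral curves of geometric genus $g$ in $|mH|$. Suppose that $m=1$ and $g\ge 47$, or that $g\ge171$ and $C$ is not hyperelliptic. We show that, up to dominant rational maps between K3 surfaces, $C$ has no other model on any K3 surface. In this range the moduli map is therefore generically finite on every component of the universal Severi variety. It is birational onto its image if $m=1$ or if the number of nodes is less than $g-1$. The proof relies on the normal bundle of $C$ in a product of two K3 surfaces and on an extension of Reid's gonality bound to singular curves.
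\end{abstract}
\maketitle

\section{Introduction}

Let $\cF_p$ be the moduli space of primitively polarized K3 surfaces $(S,H)$ with $H^2=2p-2$. For $m\ge1$ and $g\ge3$ the \emph{Severi variety}
$$
V_{m,g}(S)\subset |mH|
$$
parametrizes integral curves of geometric genus $g$. All its components have dimension $g$ (\cite{DS}, \S4). We write $\delta=m^2(p-1)+1-g$, which is the number of nodes when the curve is nodal. As $(S,H)$ varies we obtain the \emph{universal Severi variety} $\cV_{p,m,g}$. Its \emph{moduli map}
$$
\eta:\cV_{p,m,g}\longrightarrow M_g
$$
sends a curve to its normalization. By a component of $\cV_{p,m,g}$ we always mean an irreducible component dominating $\cF_p$. It has dimension $g+19$.

A general smooth hyperplane section of large genus determines the surface:

\begin{thm}[Ciliberto--Lopez--Miranda \cite{CLM}]
If $m=1$, $\delta=0$, and $g=11$ or $g\ge13$, then $\eta$ is birational onto its image.
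\end{thm}

Mukai's program of constructing the inverse map was carried out in \cite{Mu}, \cite{ABS} and \cite{Fe}, and for $m\ge2$ and $p\ge3$, with few exceptions, in \cite{CLW}. Some of these constructions allow singular curves, but they start from the singular curve itself. Much less is known if one is given only the normalization. Kemeny \cite{Ke} and Ciliberto, Flamini, Galati and Knutsen \cite{CFGK} proved finiteness statements by specializing the surface. Kemeny's bounds are slightly better for $m\le4$; we quote the other ones.

\begin{thm}[\cite{CFGK}, Theorem 1.1]\label{cfgk}
There is a component of $\cV_{p,m,g}$ on which $\eta$ is generically finite in each of the following cases: $m=1$ and $p\ge g\ge15$; $2\le m\le4$, $p\ge15$ and $g\ge16$; $m\ge5$, $p\ge7$ and $g\ge11$.
\end{thm}

This leaves two problems. The first is whether the normalization determines the surface; as far as we know this was open for all $\delta>0$. The second is what happens on the other components, since irreducibility of $\cV_{p,m,g}$ is not known in general (see \cite{BL} for $m=1$). We address both in large genus, by comparing a given model of a curve with all its models on all K3 surfaces:

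\begin{thm}\label{main}
Let $S$ be a K3 surface with $\mathrm{Pic}(S)=\mathbb{Z}[H]$, and let $f:C\to S$ be the normalization of a very general member of any component of $V_{m,g}(S)$. Assume that either
\begin{itemize}
\item[(a)] $m=1$ and $g\ge47$, or
\item[(b)] $g\ge171$ and $C$ is not hyperelliptic.
\end{itemize}
Let $f':C\to S'$ be any morphism to a projective K3 surface, birational onto its image. Then there are a K3 surface $Y$ of Picard number one, a morphism $h:C\to Y$ and dominant rational maps $\pi:Y\dashrightarrow S$ and $\pi':Y\dashrightarrow S'$ such that
$$
f=\pi\circ h,\qquad f'=\pi'\circ h .
$$
If the class of $f(C)$ is primitive, or if $f(C)^2<4(g-1)$, then $\pi$ is an isomorphism. The same holds for $f'(C)$ and $\pi'$.
\end{thm}

\begin{cor}\label{moduli}
Let $\cV$ be any component of $\cV_{p,m,g}$, with $p\ge2$.
\begin{itemize}
\item[(i)] If $m=1$ and $g\ge47$, or if $g\ge171$ and $\delta<g-1$, then $\eta_{|\cV}$ is birational onto its image. The images of two distinct components of this kind, for the same or for different $(p,m)$, have distinct closures.
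\item[(ii)] If $g\ge171$ and the general point of $\cV$ has non-hyperelliptic normalization, then $\eta_{|\cV}$ is generically finite.
\end{itemize}
\end{cor}

The surface $Y$ appears because a dominant rational map $Y\dashrightarrow S$ carries Severi varieties of $Y$ to components of Severi varieties of $S$ (compare \cite{De}). It is expected that such a map has degree one when $S$ has Picard number one. This is asserted in \cite{KK} (see also \cite{Ch}), but we do not rely on it. If it is granted, then $\pi$ and $\pi'$ are always isomorphisms, and $\eta_{|\cV}$ is birational onto its image in case (ii) as well.

We do not claim that the bounds $47$ and $171$ are optimal, and Theorem \ref{cfgk} reaches lower genera. The second bound cannot be brought below $38$: on a double plane, a general curve in $|6H|$ has genus $37$ and is the base locus of a pencil of sextic K3 surfaces in $\bP(1,1,1,3)$. The hyperelliptic components are not covered by Theorem \ref{main}. We show in Proposition \ref{hyper} that they all come from double planes.

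The main ingredient is a bound on the gonality. Reid \cite{Re} proved that a $g^1_d$ on a smooth curve of genus $g>\frac14(d+2)^2+1$ on a K3 surface is cut out by an elliptic pencil. In Picard number one we obtain the same bound for singular curves:

\begin{thm}\label{gon}
Let $S$ be a K3 surface with $\mathrm{Pic}(S)=\mathbb{Z}[H]$, and let $C$ be the normalization of a very general member of any component of $V_{m,g}(S)$. If $C$ has gonality $d\ge3$, then
$$
g\le\max\Big\{4d,\ \tfrac14(d+2)^2+1\Big\}.
$$
\end{thm}

The plan of the argument is this. Since $S'$ has at most $19$ moduli, the curve $(f,f'):C\to S\times S'$ moves with at least $g-19$ parameters. If $\Cliff(C)\ge22$, almost all the corresponding normal vector fields lie in one line subbundle of the normal bundle (Lemma \ref{bundle}). The curves moving in these directions sweep out a surface with $p_g=1$, and Noether's formula forces it to be birational to a K3 surface (Theorem \ref{factor}). Theorem \ref{gon}, which supplies the bound on $\Cliff(C)$, follows by applying Theorem \ref{factor} in $S\times\bP^1$.

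All varieties are complex and all K3 surfaces are projective.

\section{Normal sheaves and parameters}

A \emph{curve on} a smooth projective variety $X$ will be a morphism $\phi:C\to X$, birational onto its image, from a smooth connected projective curve. The letters $g\ge3$ and $d$ denote the genus and the gonality of $C$. The normal sheaf is $N_\phi=\mathrm{coker}(T_C\to\phi^*T_X)$.

It is convenient to count parameters by fields of definition. The symbols $\Bbbk,\Bbbk',\dots$ stand for countable algebraically closed subfields of $\mathbb{C}$. Suppose that $X$ is defined over $\Bbbk$. Let $W$ be the smallest subvariety of the Hilbert scheme of $X$ which is defined over $\Bbbk$ and contains the point $[\phi(C)]$. We put
$$
n_\Bbbk(\phi)=\dim W .
$$
This is the transcendence degree over $\Bbbk$ of the field of definition $\Bbbk(\phi)$ of $\phi(C)$.

The point $[\phi(C)]$ lies in every non-empty open subset of $W$ defined over $\Bbbk$. So we may assume that $W$ is smooth and that $\phi$ is a fibre of a simultaneous normalization $\Phi:\mathcal{C}\to X$ over $W$. The characteristic map $T_{[\phi(C)]}W\to H^0(N_\phi)$ is injective, even modulo the torsion of $N_\phi$ (cf.\ \cite{AC}). Indeed, otherwise $\Phi$ would have rank one over an analytic arc in $W$, and all the curves over this arc would have the same image. We denote the image of the characteristic map by
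$$
U_\Bbbk(\phi)\subset H^0(N_\phi).
$$
The next four facts follow from the definitions and from generic smoothness.

\begin{itemize}
\item[(P1)] If $\Bbbk'\supset\Bbbk$ has transcendence degree $t$, then $n_{\Bbbk'}(\phi)\ge n_\Bbbk(\phi)-t$.
\item[(P2)] The smallest subvariety $\Sigma_\Bbbk(\phi)\subset X$ defined over $\Bbbk$ and containing $\phi(C)$ is the closure of the image of $\Phi$. Its dimension is one more than the rank of the subsheaf generated by $U_\Bbbk(\phi)$. The curve $\phi$ lifts, with the same number of parameters, to any resolution of $\Sigma_\Bbbk(\phi)$ defined over $\Bbbk$.
\item[(P3)] If $q:X\to X'$ is defined over $\Bbbk$ and $q\phi$ is birational onto its image, then $U_\Bbbk(\phi)\to U_\Bbbk(q\phi)$ is surjective.
\item[(P4)] Let $\phi$ be an immersion, let $y_1,\dots,y_j\in C$ be very general, and let $\Bbbk'$ be the algebraic closure of $\Bbbk(\phi(y_1),\dots,\phi(y_j))$. Then $U_{\Bbbk'}(\phi)$ consists of the sections in $U_\Bbbk(\phi)$ vanishing at all the $y_i$.
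\end{itemize}
For (P4), note that the family over $\Bbbk'$ comes from a component of a general fibre of the evaluation map $\mathcal{C}\times_W\dots\times_W\mathcal{C}\to X^j$. We say that $\Bbbk'$ is obtained by \emph{fixing} $y_1,\dots,y_j$.

Now let $f:C\to S$ be a curve on a K3 surface. Modulo torsion, $N_f$ is $\omega_C(-R)$, where $R$ is the ramification divisor of $f$. We call $f$ \emph{complete} over $\Bbbk$ if $n_\Bbbk(f)\ge g$. In this case $R=0$, so that $f$ is an immersion, $N_f=\omega_C$ and $U_\Bbbk(f)=H^0(\omega_C)$. For any $\Bbbk$ over which $S$ is defined, a very general member of a component of $V_{m,g}(S)$ is complete over $\Bbbk$.

Finally, suppose that an immersion $f$ factors as $C\xrightarrow{h}Z\to S$, where $Z$ is a smooth projective surface mapping onto $S$, and that $h(C)$ is not in the ramification divisor. If $D$ is the pull-back of this divisor to $C$, then
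\begin{equation}\label{E:ram}
N_h=\omega_C(-D)\subset N_f=\omega_C,\qquad \cO_C(D)=h^*\omega_Z .
\end{equation}

\section{Sections of vector bundles}

The first lemma concerns extensions in which all canonical sections lift. Such extensions were used by Pareschi \cite{Pa} for smooth curves on K3 surfaces. The surjectivity statement in the proof is classical (cf.\ \cite{Gr}, \S4.b).

\begin{lem}\label{split}
Let $0\to B\to N\to\omega_C\to0$ be an exact sequence, with $B$ invertible, such that $H^0(N)\to H^0(\omega_C)$ is surjective. Assume $h^0(\omega_CB^{-1})\ge2$, let $\Delta$ be the base divisor of $|\omega_CB^{-1}|$, and put $L=\omega_CB^{-1}(-\Delta)$. If a general fibre $G$ of $C\to\varphi_L(C)$ satisfies $h^0(G)=1$, then the inclusion $\omega_C(-\Delta)\subset\omega_C$ lifts to $N$.
\end{lem}

\begin{proof}
We first check that $H^0(\omega_C)\otimes H^0(L)\to H^0(\omega_CL)$ is onto. Let $n=h^0(L)$ and let $G_1,\dots,G_{n-2}$ be general fibres. By the general position theorem $L'=L(-\sum G_i)$ is a base point free pencil. By the pencil trick, the image of $H^0(\omega_C)\otimes H^0(L')$ has dimension $2g-h^0(\omega_CL'^{-1})=g-1+\deg L'$, so it is all of $H^0(\omega_CL')$. For each $i$ some section of $L$ vanishes on the $G_j$ with $j\ne i$ and nowhere on $G_i$. Moreover $H^0(\omega_C)\to H^0(\omega_{C|G_i})$ is onto, since $h^0(G_i)=1$. Hence the products also surject onto the sections of $\omega_CL$ over $\sum G_i$, and the assertion follows.

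The class of the extension is a linear form on $H^0(\omega_C^2B^{-1})$. Since the coboundary map is zero, it vanishes on the image of $H^0(\omega_C)\otimes H^0(\omega_CB^{-1})$, that is, on $H^0(\omega_C^2B^{-1}(-\Delta))$. Its restriction to this subspace is the class of the pull-back of the extension to $\omega_C(-\Delta)$.
\end{proof}

For a space of sections $U\subset H^0(N)$ and a subbundle $M\subset N$ we write $U_M=U\cap H^0(M)$. The next proof uses a dimension count of Paranjape and Ramanan \cite{PR}.

\begin{lem}\label{bundle}
Assume $g\ge44$ and $\Cliff(C)\ge22$. Let $N$ be a vector bundle of rank $r\le3$ and degree at most $2g-2$, generically generated by a subspace $U\subset H^0(N)$ of dimension $u\ge g-19$. Then there is a line subbundle $M\subset N$ with $\dim U_M\ge u-2$.
\end{lem}

\begin{proof}
Put $\gamma=\Cliff(C)$. If $P,Q$ are line bundles with at least two sections each and $\deg P+\deg Q\le2g-2$, then
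\begin{equation}\label{E:cliff}
h^0(P)+h^0(Q)\le g+1-\gamma\le u-2 .
\end{equation}
To see this we may assume $\deg P\le g-1$, so that $2h^0(P)\le\deg P+2-\gamma$. If $h^1(Q)\ge2$, add the same inequality for $Q$. If $h^1(Q)\le1$, then $h^0(Q)\le g-\deg P$, while $h^0(P)\le\deg P-\gamma$.

We may assume $r\ge2$. Suppose that some line subbundle $M$ has $\dim U_M\ge2$, and put $n=u-\dim U_M$. Then $N/M$ is generically generated by an $n$-dimensional space of sections, and $h^0(\det(N/M))\ge n-1$. For $r=3$ this follows by dividing the subsheaf that they generate by a general section, which vanishes nowhere. If $n\ge3$, then $P=M$ and $Q=\det(N/M)$ contradict \eqref{E:cliff}. So $n\le2$, as required.

Suppose now that there is no such $M$. If $F$ is a subbundle of rank $s$, $n=\dim U_F\ge s$, and $\bigwedge^sU_F\to H^0(\det F)$ kills no non-zero decomposable vector, then the cone over the Grassmannian gives
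$$
h^0(\det F)\ge s(n-s)+1 .
$$
Our assumption says that this applies to every $F$ of rank two. If $r=2$, we get $2u-3\le g$, hence $g\le41$, which is excluded.

Let $r=3$, and assume that some $F$ of rank two has $n=\dim U_F\ge3$. Then $h^0(\det F)\ge2n-3$ and $h^0(N/F)\ge u-n\ge1$. If $h^0(N/F)\ge2$, this contradicts \eqref{E:cliff}. Otherwise $n=u-1$ and $\deg F\le2g-2$, so $2u-5\le g$ and $g\le43$. Finally, if there is no such $F$, the count applies to $N$ itself. It gives $3u-8\le g$, hence $g\le32$.
\end{proof}

\section{A factorization result through K3 surfaces}

From now on $S$ is a K3 surface of Picard number one.

\begin{lem}\label{noether}
A smooth projective surface $Z$ with $p_g(Z)=1$ which dominates $S$ is birational to a K3 surface of Picard number one.
\end{lem}

\begin{proof}
Let $Y$ be the minimal model, so that $K_Y^2\ge0$. Noether's formula reads
$$
b_2(Y)=22-8q(Y)-K_Y^2 .
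$$
The transcendental part of $H^2(Y,\mathbb{Q})$ contains that of $S$, hence $b_2(Y)\ge21+\rho(Y)$. Therefore $q(Y)=K_Y^2=0$ and $\rho(Y)=1$. Then $K_Y$ is effective and numerically trivial, so it is zero.
\end{proof}

\begin{lem}\label{count}
Up to isomorphism there are only countably many diagrams $S\dashleftarrow Y\dashrightarrow S'$ of dominant rational maps with $Y$ and $S'$ K3 surfaces. In each of them $Y$ and $S'$ have Picard number one.
\end{lem}

\begin{proof}
The rational transcendental Hodge structure of a K3 surface is irreducible, so a dominant rational map between K3 surfaces induces an isomorphism of these structures. This gives the last assertion. By the global Torelli theorem it also leaves countably many possibilities for $Y$ and $S'$.

A dominant rational map $\pi$ from $Y$ to a K3 surface is \'etale on the complement $Y^0$ of its finitely many points of indeterminacy, since the pull-back of a non-zero $2$-form vanishes nowhere. In a one-parameter family of such maps, the derivative at a general member is thus a section of $\pi^*T\cong T_{Y^0}$, where $T$ is the tangent bundle of the target. As $H^0(T_{Y^0})=H^0(T_Y)=0$, the family is constant. The graphs are parametrized by countably many varieties, so there are countably many maps.
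\end{proof}

We call $\Bbbk$ \emph{large} if $S$ and a representative of each of these diagrams are defined over $\Bbbk$. We identify each diagram with its representative.

\begin{lem}\label{iso}
Let $\Bbbk$ be large and let $f:C\to S$ be complete over $\Bbbk$. Let $\pi:Y\dashrightarrow S$ and $\pi':Y\dashrightarrow S'$ be as in Lemma \ref{count} (possibly $\pi'=\pi$), and let $f=\pi h$. Then $h$ is complete over $\Bbbk$. If $\pi'h$ is birational onto its image $\Gamma$, then
$$
\Gamma^2\ge\deg(\pi')\cdot h(C)^2 ,
$$
and $\pi'$ is an isomorphism if $\Gamma$ is primitive or $\Gamma^2<4(g-1)$.
\end{lem}

\begin{proof}
The curve $h(C)$ determines $f(C)$, so $h$ is complete. Let $\tau:\wt Y\to Y$ be the minimal resolution of the indeterminacy of $\pi'$, and let $\wt\pi:\wt Y\to S'$ be the resulting morphism. The lift of $h$ to $\wt Y$ has $g$ parameters. By \eqref{E:ram}, applied to $\tau$, it avoids the exceptional curves. Hence $\wt\pi_*\tau^*h(C)=\Gamma$, and the Hodge index theorem for $\tau^*h(C)$ and $\wt\pi^*\Gamma$ gives the inequality. Since $h(C)^2\ge2g-2$, we get $\deg\pi'=1$ when $\Gamma^2<4(g-1)$. A birational map of K3 surfaces is an isomorphism.

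Let $\Gamma$ be primitive and let $H_Y$ be the ample generator of $\mathrm{Pic}(Y)$. Then $\wt\pi_*\tau^*H_Y$ is the class of $\Gamma$. Suppose that $y$ is a point of indeterminacy, and choose $B\in|H_Y|$ through $y$. The map $\wt\pi$ contracts neither the strict transform of $B$ nor the whole of $\tau^{-1}(y)$. So the ample generator $\wt\pi_*\tau^*B$ of $\mathrm{Pic}(S')$ is a sum of two non-zero effective divisors, which is impossible. Thus $\pi'$ is an \'etale morphism, and $S'$ is simply connected.
\end{proof}

We can now prove the criterion on which all the rest depends.

\begin{thm}\label{factor}
Let $q:X\to S$ be a morphism of smooth projective varieties defined over $\Bbbk$. Let $\phi:C\to X$ be such that $f=q\phi$ is an immersion, birational onto its image, and put $U=U_\Bbbk(\phi)$. Let $M\subset N_\phi$ be a line subbundle with non-zero map to $N_f=\omega_C$, and put $b=\dim U-\dim U_M$. Assume
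$$
\dim U_M\ge\max\{b+2,\ g-d+2\}.
$$
Then $\phi$ factors as $C\xrightarrow{h}Z\xrightarrow{\psi}X$, where:
\begin{itemize}
\item[(i)] $Z$ is a smooth projective surface, birational to a K3 surface of Picard number one;
\item[(ii)] $\psi$ is birational onto its image and $q\psi$ is surjective;
\item[(iii)] $K_Z\cdot h(C)\le d-2$.
\end{itemize}
If $b=0$, then $\psi(Z)=\Sigma_\Bbbk(\phi)$.
\end{thm}

\begin{proof}
Choose very general points $y_0,\dots,y_b\in C$. Let $\Bbbk'$ be obtained by fixing all of them, and $\Bbbk_j\subset\Bbbk'$ by fixing all but $y_j$. The space $U/U_M$ of sections of $N_\phi/M$ has dimension $b$, so none of its non-zero elements vanishes at $b$ of the points. By (P4),
$$
U_{\Bbbk_j}(\phi)=U_M\Big(-\sum_{i\ne j}y_i\Big),\qquad U_{\Bbbk'}(\phi)=U_M\Big(-\sum_iy_i\Big).
$$
The points impose independent conditions on $U_M$. Therefore $U_{\Bbbk'}(\phi)\ne0$, each $U_{\Bbbk_j}(\phi)$ has dimension at least two, and these $b+1$ spaces span $U_M$.

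By (P2), $\Sigma_{\Bbbk'}(\phi)$ and the $\Sigma_{\Bbbk_j}(\phi)$ are irreducible surfaces. The first is contained in all the others, so they are all equal to one surface $\Sigma$. When $b=0$ we have $\Bbbk_0=\Bbbk$. By (P3) we have $U_{\Bbbk_j}(f)\ne0$, so $\Sigma$ dominates $S$.

Let $\psi:Z\to\Sigma$ be the minimal resolution, which is defined over each $\Bbbk_j$, and let $h$ be the lift of $\phi$. Write $N_h=\omega_C(-D)$ as in \eqref{E:ram}. Each $U_{\Bbbk_j}(\phi)$ is the image of $U_{\Bbbk_j}(h)\subset H^0(N_h)$. Hence the injection $U_M\to H^0(\omega_C)$ has image in $H^0(\omega_C(-D))$. Setting $r=h^0(D)-1$, we find by Riemann--Roch
$$
\deg D-r=g-h^0(\omega_C(-D))\le d-2 .
$$
If $r\ge1$, subtracting $r-1$ points from $|D|$ gives a pencil of degree less than $d$. So $h^0(D)=1$ and $\deg D\le d-2$, which is (iii).

Suppose $p_g(Z)\ge2$, and choose a pencil in $|K_Z|$ defined over $\Bbbk_0$. The curve $h(C)$ is not in its base locus. Since $h^0(h^*\omega_Z)=1$, it is a component of a member of the pencil. Then $n_{\Bbbk_0}(h)\le1$, whereas $n_{\Bbbk_0}(h)=\dim U_{\Bbbk_0}(\phi)\ge2$. Thus $p_g(Z)=1$, and Lemma \ref{noether} gives (i).
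\end{proof}

\section{Gonality on Severi varieties}

In this section $\Bbbk$ is large and $f:C\to S$ is complete over $\Bbbk$, with $f(C)\in|mH|$. We write $\Cliff(L)=\deg L-2h^0(L)+2$ for any line bundle $L$ on $C$. We will use the theorem of Coppens and Martens \cite{CM}:
\begin{equation}\label{E:CM}
\Cliff(L)\ge d-3\quad\text{whenever } h^0(L)\ge2 \text{ and } h^1(L)\ge2 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{gon}]
We assume $d\ge3$ and $g>4d$, and we show that $g\le\frac14(d+2)^2+1$.

\medskip
\emph{Step 1: a line subbundle of the normal bundle.}
Let $a:C\to\bP^1$ have degree $d$, and put $A=a^*\cO(1)$ and $\phi=(f,a):C\to S\times\bP^1$. After composing $a$ with a very general automorphism of $\bP^1$, the space $U=U_\Bbbk(\phi)$ has dimension at least $g+3$. There is an exact sequence
$$
0\to A^2\to N_\phi\to\omega_C\to0 ,
$$
and $U\to H^0(\omega_C)$ is onto by (P3).

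Let $\Delta$ be the base divisor of $|\omega_CA^{-2}|$ and let $L=\omega_CA^{-2}(-\Delta)$. Since $h^0(A^2)\ge3$, we have $h^0(L)\ge g-2d+2$. If $\varphi_L$ had degree at least three onto its image, we would get $3(g-2d+1)\le2g-2-2d$, contrary to $g>4d$. So its general fibre $G$ has degree at most two, and $h^0(G)=1$. By Lemma \ref{split} the sheaf $\omega_C(-\Delta)$ lifts to $N_\phi$. Let $M$ be its saturation. Then $N_\phi/M\subset A^2(\Delta)$, and therefore
$$
b:=\dim U-\dim U_M\le\beta:=h^0(A^2(\Delta))=h^0(A^2)+\deg\Delta .
$$

We claim that $\beta\le d+1$. Put $c_j=\Cliff(A^j(\Delta))$. By the pencil trick, $c_j$ is a concave function of $j$. Since $h^1(A^3(\Delta))\ge h^0(L)-d\ge2$, we have $c_2,c_3\ge d-3$ by \eqref{E:CM}. On the other hand $\deg\Delta\le\beta-3$, so
$$
c_2=2d+\deg\Delta-2\beta+2\le2d-1-\beta .
$$
If $\beta\ge d+2$, equality must hold throughout: $c_2=d-3$ and $\deg\Delta=d-1$. Then $h^0(\Delta)=1$ and $c_0=d-1$. Concavity gives $3c_2\ge c_0+2c_3\ge3d-7$, a contradiction.

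It follows that $\dim U_M\ge g-d+2\ge b+2$, so Theorem \ref{factor} applies. We obtain a surface $Z\to S\times\bP^1$ and a lift $h:C\to Z$ with $K_Z\cdot h(C)\le d-2$. The minimal model $Y$ of $Z$ is a K3 surface of Picard number one. By Lemma \ref{iso} the induced curve $h_Y:C\to Y$ is complete over $\Bbbk$. Let $\Gamma=h_Y(C)$.

\medskip
\emph{Step 2: the base points of the pencil.}
Let $Z\to Y'\to Y$ be a factorization with $Y'$ smooth, and let $h'$ be the induced curve on $Y'$. If $Y'\to Y$ is defined over an extension of $\Bbbk$ of transcendence degree $t$, then
\begin{equation}\label{E:blow}
K_{Y'}\cdot h'(C)\le\min\{t,\ d-2\}.
\end{equation}
Indeed, $N_{h'}=\omega_C(-D')$ with $D'$ effective and $\deg D'=K_{Y'}\cdot h'(C)\le K_Z\cdot h(C)\le d-2$. Hence $h^0(N_{h'})=g-\deg D'$, while $h^0(N_{h'})\ge g-t$ by (P1).

The map $Z\to\bP^1$ comes from a pencil without fixed components in an ample linear system $|F|$ on $Y$. Put $s=F^2$, a positive even integer. Since $h^0(F)=s/2+2$, the pencils in $|F|$ form a Grassmannian of dimension $s$. Let $\nu_i\ge1$ and $\mu_i\ge0$ be the multiplicities of the pencil and of $\Gamma$ at the base points, including the infinitely near ones, and put $\mu=\sum\mu_i$.

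Apply \eqref{E:blow} first to the blow-up of all the base points, and then to the blow-up of a single proper base point. This gives
$$
\mu\le\min\{s,\ d-2\},\qquad \mu_i\le2\ \text{ for all } i .
$$
Since $Y$ has Picard number one, we also have
$$
\sum\nu_i^2=s,\qquad d=\sqrt{s\,\Gamma^2}-\sum\nu_i\mu_i,\qquad \Gamma^2\ge2g-2+\sum\mu_i(\mu_i-1).
$$

If $s=2$, all $\nu_i$ are equal to $1$ and $\sum\nu_i\mu_i=\mu\le2$. Hence $(d+2)^2\ge2\Gamma^2\ge4g-4$, as desired.

Let $s\ge4$ and put $x^2=\sum\mu_i^2$, so that $x^2\le2\mu\le2s$. By Cauchy--Schwarz, $\sqrt{\Gamma^2}\le d/\sqrt s+x$. Squaring, we get
$$
2g-2\le\frac{d^2}{s}+\frac{2dx}{\sqrt s}+\mu\le\frac{d^2}{4}+4d-2\le\frac{(d+2)^2}{2}.
$$
The last inequality is $(d-4)^2\ge0$.
\end{proof}

For primitive classes a stronger bound is known (\cite{KLM}, Theorem 5.3 and Remark 5.6; see also \cite{CK}). We recall the argument, since we need it for every $S$ of Picard number one.

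\begin{prop}\label{prim}
If $m=1$, then $g\le2d-2$.
\end{prop}

\begin{proof}
The fibres of a map $C\to\bP^1$ of degree $d$ describe a rational curve $R$ in the symmetric product $S^{(d)}$. It determines $f(C)$, so it is the generic member over $\Bbbk$ of a family of dimension $w\ge g$. Let this family sweep out a variety $\Sigma$ of dimension $e$.

Any curve in $S^{(d)}$ describes a non-zero effective divisor $B$ on $S$, and its degree for the ample class induced by $H$ is $H\cdot B$. So $R$ has the least possible degree and cannot break. By bend and break, the members through a general point $z\in\Sigma$, which depend on $w+1-e$ parameters, sweep out a variety of dimension $w+2-e$.

The locus of reduced cycles in $S^{(d)}$ carries a symplectic form. The kernel of its restriction to $\Sigma$ is, near $z$, a foliation of rank at most $2d-e$. The pull-back of the form to the total space of our family of $\bP^1$'s is the trace of a holomorphic $2$-form. It is therefore holomorphic, and it annihilates the vectors tangent to the $\bP^1$'s. So the members through $z$ lie locally in the leaf through $z$, and $w+2-e\le2d-e$.
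\end{proof}

\begin{prop}\label{hyper}
Suppose that $C$ is hyperelliptic. Then $f=\pi h$, where $\pi:Y\dashrightarrow S$ is a dominant rational map from a K3 double plane of Picard number one, and $h(C)$ is the preimage of a rational plane curve. If $g\ge15$, then $\delta\ge g-1$.
\end{prop}

\begin{proof}
Let $\iota$ be the hyperelliptic involution and let $\phi=(f,f\iota):C\to S\times S$. In the sequence
$$
0\to T_C\to N_\phi\to\omega_C\oplus\omega_C\to0
$$
the space $U_\Bbbk(\phi)$ maps isomorphically onto the space of pairs $(s,\iota^*s)=(s,-s)$ with $s\in H^0(\omega_C)$. The preimage in $N_\phi$ of the antidiagonal is an extension of $\omega_C$ by $T_C$ in which all sections lift. As $\omega_C^2$ is very ample, it splits by Lemma \ref{split}. Since $H^0(T_C)=0$, we get $U_\Bbbk(\phi)=H^0(M)$ for a line subbundle $M\cong\omega_C$.

By Theorem \ref{factor} with $b=0$, the surface $\Sigma_\Bbbk(\phi)$ is birational to a K3 surface $Y$ of Picard number one. Exchanging the factors preserves $\Sigma_\Bbbk(\phi)$, and so gives an involution of $Y$ which induces $\iota$ on the curve $h:C\to Y$. A K3 surface of Picard number one has a non-trivial automorphism only if it is a double plane, and the automorphism is then the covering involution (\cite{Hu}, Corollary 15.2.12). Hence $h(C)$ is the preimage of a rational plane curve, say of degree $e$.

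By Hurwitz, $2g+2\le6e$. Lemma \ref{iso} gives
$$
2(g+\delta)-2=f(C)^2\ge2e^2\ge\tfrac29(g+1)^2 ,
$$
and the right-hand side is at least $4(g-1)$ for $g\ge15$.
\end{proof}

\begin{rem}\label{rems}\rm
(i) Theorem \ref{gon} is sharp for infinitely many $g$. On a double plane, a general curve in $|mH|$ has genus $m^2+1$. For $m\ge4$ it passes through two conjugate points, and the pencil of lines through their image cuts out a $g^1_{2m-2}$.

\medskip
(ii) The case of Proposition \ref{hyper} does occur. The preimages of the general rational plane curves of degree $e$ have genus $3e-1$ and depend on $3e-1$ parameters.

\medskip
(iii) If $3\le d\le24$, Theorem \ref{gon} gives $g\le170$. If $m=1$ and $d\le24$, Proposition \ref{prim} gives $g\le46$. So under either hypothesis of Theorem \ref{main} we have $d\ge25$, and $\Cliff(C)\ge22$ by \eqref{E:CM}.
\end{rem}

\section{Proof of Theorem \ref{main}}

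Fix a large field $\Bbbk$. Being very general, $f$ is complete over $\Bbbk$. By Remark \ref{rems}(iii) we have $d\ge25$ and $\Cliff(C)\ge22$. Let $f':C\to S'$ be given and put
$$
\phi=(f,f'):C\to S\times S' .
$$

Polarized K3 surfaces have $19$ moduli, so $S'$ is defined over an extension $\Bbbk_1$ of $\Bbbk$ of transcendence degree at most $19$. By (P1), $n_{\Bbbk_1}(f)\ge g-19$. Adjoin to $\Bbbk_1$ a transcendence basis of $\Bbbk_1(\phi)$ over $\Bbbk_1(f)$, and let $\Bbbk_2$ be the algebraic closure of the resulting field. Then
$$
n_{\Bbbk_2}(\phi)=n_{\Bbbk_2}(f)=n_{\Bbbk_1}(f)\ge g-19 .
$$
In particular $U_{\Bbbk_2}(\phi)\to H^0(N_f)$ is injective, by (P3).

Let $X$ be a resolution of $\Sigma_{\Bbbk_2}(\phi)$ defined over $\Bbbk_2$, and denote the lift of $\phi$ to $X$ again by $\phi$. By (P2) its normal bundle $N$ has rank at most three and is generically generated by $U=U_{\Bbbk_2}(\phi)$.

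The image of $X$ in $S$ is $S$, and its image in $S'$ is either $S'$ or $f'(C)$. None of these is uniruled, hence neither is $X$. By a theorem of Miyaoka and Mori \cite{MM}, a smooth projective variety covered by curves of negative canonical degree is uniruled. The deformations of $\phi$ cover $X$, so
$$
\deg N=2g-2-K_X\cdot\phi(C)\le2g-2 .
$$

Lemma \ref{bundle} now yields a line subbundle $M\subset N$ with $b=\dim U-\dim U_M\le2$. Thus
$$
\dim U_M\ge g-21\ge\max\{b+2,\ g-d+2\}.
$$
The map $M\to N_f$ is non-zero because $U$ injects into $H^0(N_f)$. By Theorem \ref{factor}, $\phi$ factors through a surface $Z\to X$ which dominates $S$ and whose minimal model $Y$ is a K3 surface of Picard number one. The image of $Z$ in $S'$ contains $f'(C)$. It cannot equal this curve, because $q(Z)=0$, so $Z$ dominates $S'$ as well.

The two projections induce $\pi$ and $\pi'$, and $h$ is the composition $C\to Z\to Y$. The last assertions of the theorem follow from Lemma \ref{iso}. \qed

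\begin{proof}[Proof of Corollary \ref{moduli}]
Every dense open subset of $\cV$ contains a very general point of a component of $V_{m,g}(S)$, for some $S$ of Picard number one. When $g\ge171$ and $\delta<g-1$, the normalization at such a point is not hyperelliptic, by Proposition \ref{hyper}. So in both cases the points to which Theorem \ref{main} applies are Zariski dense in $\cV$. Let $f:C\to S$ be one of them.

Any point with the same image in $M_g$ is of the form $\pi'h$, where $f=\pi h$. There are countably many pairs $(\pi,\pi')$ by Lemma \ref{count}, and each gives finitely many lifts $h$. So the fibre of $\eta$ through $f$ is countable, hence finite. This proves generic finiteness in both cases.

The condition $\delta<g-1$ is equivalent to $f(C)^2<4(g-1)$. Suppose that $\cV$ is as in (i), and that $f':C\to S'$ is a point of a component $\cV'$ as in (i). By Theorem \ref{main} both $\pi$ and $\pi'$ are isomorphisms. Then $\pi'\pi^{-1}$ identifies $(S,H,f(C))$ with $(S',H',f'(C))$. Taking $\cV'=\cV$, we see that $\eta_{|\cV}$ has degree one onto its image. If $\eta(\cV)$ and $\eta(\cV')$ have the same closure, we see that a dense subset of $\cV$ lies in $\cV'$, so $\cV=\cV'$.
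\end{proof}

\end{document}
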